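\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\S{\mathbb S}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\haus{\mathcal H}
\def\eps{\varepsilon}
\def\Cp{C_{\rm per}}
\def\ee{\mathbf e}
\def\div{\operatorname{div}}
\def\step#1#2{\par\smallskip\noindent\underline{\it Step~#1.} \emph{#2}\par\noindent}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title[Sharp conditions for the Steiner property]{Sharp conditions for the Steiner property of planar clusters with anisotropic densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

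\begin{document}

\begin{abstract}
We study planar minimal clusters when volume and perimeter are weighted by two densities, the second of which may depend on the normal direction. Franceschi, Pratelli and Stefani proved that they are bounded by ${\rm C}^1$ arcs meeting at triple points, provided that the perimeter density is uniformly round and that two Dini conditions hold, one on this density and, in the critical case, one on the cost of adjusting volumes. We replace uniform roundedness by a much weaker condition, satisfied by all strictly convex ${\rm C}^{1,1}$ norms. For these norms we also remove the second Dini condition, by means of a maximum principle for the directions of the arcs. For uniformly round ${\rm C}^{1,1}$ norms we find the optimal H\"older exponent of the tangents. Examples show that the remaining Dini condition and the range of exponents are sharp, and that strict convexity alone is not enough.
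\end{abstract}

\maketitle

\section{Introduction}

A planar cluster which has least Euclidean perimeter for its areas is bounded by finitely many smooth arcs, meeting in threes (see~\cite{M94,Mag}). We ask how rough the weights on volume and perimeter can be if this picture is to survive. Let $g:\R^2\to(0,+\infty)$ be l.s.c., let $h:\R^2\times\S^1\to(0,+\infty)$ be continuous and extended by positive $1$-homogeneity in the second variable, and set
\[
|E|=\int_E g\,dx\,,\qquad P(E)=\int_{\partial^*E}h(x,\nu_E(x))\,d\haus^1(x)\,.
\]
A \emph{cluster} is a family $\E=(E_1,\dots,E_m)$ of $m\geq1$ essentially disjoint sets of finite volume and perimeter. These sets and the complement $E_0$ of their union are the \emph{chambers}. One puts
\[
|\E|=(|E_1|,\dots,|E_m|)\,,\qquad P(\E)=\frac12\Big(P\big(\textstyle\bigcup_{i=1}^mE_i\big)+\sum_{i=1}^mP(E_i)\Big)\,,
\]
and $\E$ is \emph{minimal} if no cluster with the same volumes has smaller perimeter. The following notions are taken from~\cite{FPS}, except for weak roundedness.

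\begin{defn}[Convexity and roundedness]
We call $h$ \emph{strictly convex} if every set $\{h(x,\cdot)\leq1\}$ is so. Let $h$ be also ${\rm C}^1$ in the second variable, and let $\nabla h$ denote the gradient in that variable. A direction $\nu\in\S^1$ is \emph{$c$-round} for $h(x,\cdot)$ if
\[
h(x,v)-\nabla h(x,\nu)\cdot v\geq c\,|v-\nu|^2\qquad\forall\,v\in\S^1\,.
\]
We call $h$ \emph{uniformly round} if for every ball $D$ there is $c>0$ such that all directions are $c$-round for all $x\in D$. We call $h$ \emph{weakly round} if for every ball $D$ and every arc $J\subseteq\S^1$ there is $c>0$ such that, for each $x\in D$, the $c$-round directions in $J$ have measure at least $c$.
\end{defn}

Uniform roundedness, here as in~\cite{FPS}, is a positive lower bound on the curvature of the unit circles. If $h$ does not depend on $x$, weak roundedness only asks that there be no arc on which this curvature vanishes almost everywhere.

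\begin{defn}[Growth condition and $\eps-\eps^\beta$ property]
For $\eta\geq1$, the \emph{local $\eta$-growth condition} means that $|B(x,r)|\leq Cr^\eta$ for small $r$, locally uniformly in $x$. It forces $\eta\leq2$. For $0<\beta\leq1$, a cluster $\E$ has the \emph{$\eps-\eps^\beta$ property} if there are $R,C>0$ such that, for every $x\in\R^2$ and every small $\eps\in\R^m$, some cluster $\F$ agrees with $\E$ in $B(x,R)$ and satisfies $|\F|=|\E|+\eps$ and $P(\F)\leq P(\E)+C|\eps|^\beta$. The best constant $C$ for $|\eps|\leq t$ is denoted by $\Cp[t]$.
\end{defn}

\begin{defn}[Steiner and Dini properties]
A cluster has the \emph{Steiner property} if its boundary is a locally finite union of arcs which are ${\rm C}^1$ up to their endpoints, and at every junction exactly three arcs meet, with distinct tangent vectors. An increasing function $\varphi$ is \emph{$a$-Dini} if $\varphi(t)^a/t$ is integrable near $0$. A function is \emph{$a$-Dini continuous} if its modulus of continuity is $a$-Dini.
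\end{defn}

Franceschi, Pratelli and Stefani~\cite[Theorem~A]{FPS} proved the Steiner property when $h$ is ${\rm C}^1$ and uniformly round in $\nu$ and locally $1/2$-Dini continuous in $x$, and either $\eta\beta>1$, or $\eta\beta=1$ and $\Cp$ is $1/2$-Dini (see~\cite{FPSiso} for the isotropic case). When $\eta\beta>1$ and $h$ is $\alpha$-H\"older in $x$, they obtain ${\rm C}^{1,\gamma}$ arcs with $\gamma=\frac12\min\{\eta\beta-1,\alpha\}$. For locally bounded $g$, the known forms of the $\eps-\eps^\beta$ property~\cite{CP1,PSa,PSc} turn this into the requirement that $h$ be $1/4$-Dini continuous, and into the exponent $\alpha/(4-2\alpha)$. Our first two results contain their theorem.

\begin{main}[Steiner property]\label{A}
Let $h$ be ${\rm C}^1$, strictly convex and weakly round in the second variable, and locally $1/2$-Dini continuous in the first one. Assume the local $\eta$-growth condition, and let $\E$ be a minimal cluster with the $\eps-\eps^\beta$ property. Then $\E$ has the Steiner property in each of the following cases:
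\begin{enumerate}[(i)]
\item $\eta\beta>1$;
\item $\eta\beta=1$, $\Cp[t]\to0$ as $t\to0$, and $\nabla h(x,\cdot)$ is absolutely continuous on $\S^1$ for every $x$;
\item $\eta\beta=1$ and $\Cp$ is $\frac1{1+\beta}$-Dini.
\end{enumerate}
If one only knows that $\eta\beta=1$ and $\Cp[t]\to0$, the arcs are still ${\rm C}^1$ away from the triple points.
\end{main}

We say that $h$ is \emph{${\rm C}^{1,1}$ in $\nu$} if $\nabla h(x,\cdot)$ is Lipschitz on $\S^1$, locally uniformly in $x$, and we set
\[
\gamma_{\eta,\beta}=\frac{\eta\beta-1}{2+\beta-\eta\beta}\,,\qquad \beta_\alpha=\frac{2+\alpha}{4-\alpha}\,.
\]
Notice that $\gamma_{\eta,\beta}>(\eta\beta-1)/2$ whenever $\eta\beta>1$.

\begin{main}[H\"older exponent]\label{B}
In case~(i) of Theorem~\ref{A}, let $h$ be uniformly round and locally $\alpha$-H\"older in $x$, with $0<\alpha\leq1$. Then the arcs are ${\rm C}^{1,\gamma}$ up to their endpoints, with
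\begin{equation}\label{gamma}
\gamma=\min\Big\{\frac\alpha2,\,\gamma_{\eta,\beta}\Big\}\,,\qquad\hbox{and with}\qquad
\gamma=\min\Big\{\frac\alpha{2-\alpha},\,\gamma_{\eta,\beta}\Big\}
\end{equation}
if $\nabla h$ too is locally $\alpha$-H\"older in $x$. If $h$ is ${\rm C}^{1,1}$ in $\nu$, then $\beta$ can be replaced by $\max\{\beta,\beta_\alpha\}$ in~\eqref{gamma}.
\end{main}

\begin{cor}\label{cor}
Let $g$ be locally bounded, and let $h$ be strictly convex and ${\rm C}^{1,1}$ in $\nu$, and locally $1/2$-Dini continuous in $x$. Then every minimal cluster has the Steiner property. If $h$ is also uniformly round and locally $\alpha$-H\"older in $x$, the arcs are ${\rm C}^{1,\alpha/2}$. They are ${\rm C}^{1,\alpha/(2-\alpha)}$ if $\nabla h$ too is locally $\alpha$-H\"older in $x$, as happens for isotropic and Riemannian densities.
\end{cor}

These results are sharp already for single sets.

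\begin{main}[Sharpness]\label{C}
Let $m=1$.
\begin{enumerate}[(1)]
\item Let $\omega$ be a concave modulus of continuity which is not $1/2$-Dini. There are a bounded $g$, an isotropic $h$ with local modulus of continuity $C\omega$, and a minimal set whose boundary has no tangent at some point.
\item There are a bounded $g$, a density $h$ which is ${\rm C}^1$ and strictly convex in $\nu$ and locally $1/2$-Dini continuous in $x$, and a minimal set whose boundary is not ${\rm C}^1$.
\item Let $1/2<\beta<1$ and $\eta=1/\beta$. There are a density $g$ with $\eta$-growth, a locally H\"older isotropic $h$, and a minimal set with the $\eps-\eps^\beta$ property which has a corner.
\item Let $0<\alpha\leq1$, $\beta_\alpha\leq\beta\leq1$ and $1/\beta<\eta\leq2$. Neither exponent in~\eqref{gamma}, when less than $1$, can be increased, even if $h$ is ${\rm C}^{1,1}$ in $\nu$.
\end{enumerate}
In (1) and (2) the $\eps-\eps^\beta$ property holds with $\beta=1$.
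\end{main}

Several earlier works are close to ours. For single sets and isotropic densities, Cinti and Pratelli~\cite{CP2} obtained in the plane, for $g=h$, the exponent $\alpha/(3-2\alpha)$, which equals $\gamma_{2,1/(2-\alpha)}$. Beck, Cinti and Seis~\cite{BCS} reached $\alpha/(2-\alpha)$ in every dimension when $g$ is H\"older continuous, and they expected this hypothesis on $g$ to be unnecessary. Corollary~\ref{cor} confirms this in the plane. The way we freeze coefficients to reach that exponent is classical, and is also used in~\cite{BCS}. For geodesics of H\"older metrics, the exponents $\alpha/2$ and $\alpha/(2-\alpha)$ appear in the work of Lytchak and Yaman~\cite{LY}. The idea of working only at directions of positive curvature comes from De Pauw, Lemenant and Millot~\cite[Section~7]{DLM}. They proved differentiability (rather than ${\rm C}^1$ regularity) of almost minimizing curves with a $1/2$-Dini gauge, for a strictly convex ${\rm C}^2$ norm in the plane. In case~(ii) of Theorem~\ref{A} no such gauge is available a priori.

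Two questions are left open, both about densities which are not ${\rm C}^{1,1}$ in $\nu$. We do not know whether the absolute continuity in~(ii), which is only used at triple points, can be dropped. Nor do we know whether~\eqref{gamma} is optimal for $\beta<\beta_\alpha$.

\subsection{Scheme of the proof}

The topological structure of the boundary is taken from~\cite{FPS}. To prove regularity one usually straightens an arc and then pays for restoring the volumes, and these payments have to be summable over the scales. We avoid them. If an arc bends in two opposite ways at the same scale, we cut a hill and fill a valley of equal volume. Hence the largest slope cannot grow from one scale to the next, up to an error due only to the oscillation of $h$ (Section~\ref{s:arcs}). At a triple point a similar principle holds for the three arcs together, and the volumes are matched by a topological argument (Section~\ref{s:triple}). Theorem~\ref{B} is proved in Section~\ref{s:holder}, and the examples are in Section~\ref{s:final}.

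\section{Proof of the main results}

Throughout this section $h$ and $\E$ are as in Theorem~\ref{A}, except that in place of (i)--(iii) we only assume that $\eta\beta>1$, or that $\eta\beta=1$ and $\Cp[t]\to0$.

\subsection{Notation and preliminary tools}

We work in a fixed ball $D$, at small scales. Constants and errors $o(\cdot)$ are uniform in $D$, and $\omega$ is the modulus of continuity of $h$ in $x$ on a larger ball, so that $\omega(Cr)\leq C'\omega(r)$. We write $\ee(\theta)=(\cos\theta,\sin\theta)$, and $v^\perp$ is the counterclockwise rotation of $v$ by $90^\circ$. Norms need not be even. By convexity, $\nabla h$ is jointly continuous.

For a ${\rm C}^1$ norm $\phi$ and $H=\phi\circ\ee$, the measure $\varrho=H+H''$ is nonnegative, and
\begin{equation}\label{rho}
\frac d{d\theta}\nabla\phi(\ee(\theta))=\varrho\,\ee(\theta)^\perp,\qquad
H(\theta')-\nabla\phi(\ee(\theta))\cdot\ee(\theta')=\int_\theta^{\theta'}\sin(\theta'-\xi)\,d\varrho(\xi)\,.
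\end{equation}

\begin{lem}\label{weak}
Any strictly convex density $h$ such that $\nabla h(x,\cdot)$ is absolutely continuous on $\S^1$, locally uniformly in $x$, is weakly round.
\end{lem}
\begin{proof}
The measures $\varrho$ of the norms $h(x,\cdot)$, $x\in D$, have equi-integrable densities. Given an arc $J$, strict convexity and compactness give $\varrho(J)\geq a>0$. Let $B$ be the union of the open arcs $I$ with $\varrho(I)<a\haus^1(I)/8\pi$. Every compact subset of $B$ is covered by such arcs with overlap at most $2$, so $\varrho(B)\leq a/2$. By equi-integrability, $\haus^1(J\setminus B)$ is bounded below. For $\theta\notin B$, the integral in~\eqref{rho} is at least $c|\theta'-\theta|^2$ when $|\theta'-\theta|\leq\pi/2$. For the other directions it is bounded below by compactness.
\end{proof}

If $\F$ agrees with $\E$ outside a small ball, we can restore the volumes elsewhere (see~\cite[Lemma~2.7]{FPS}). Thus
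\begin{equation}\label{fix}
P(\E)\leq P(\F)+\Lambda\big(\big||\F|-|\E|\big|\big)\,,\qquad \Lambda(v)=\Cp[v]\,v^\beta\,,\qquad\Lambda(Cr^\eta)=o(r)\,.
\end{equation}

An oriented path $\sigma$ separating two chambers contributes $\int\Phi(\sigma,\dot\sigma)$ to the perimeter. Here $\Phi(x,v)$ is $h(x,-v^\perp)$ if $E_0$ is on its right, $h(x,v^\perp)$ if $E_0$ is on its left, and the mean of the two otherwise. In each case $\Phi$ inherits all the properties of $h$. \emph{Freezing at $x$} means replacing $h$ by $h(x,\cdot)$. We call $\overline P$ the resulting perimeter, and $\Phi(x,\cdot)$ the \emph{frozen norm} of $\sigma$. When comparing clusters which agree outside $B(x,Cr)$, and whose boundaries have length at most $Cr$ there, freezing produces an error of at most $Cr\omega(r)$.

\begin{thm}[Franceschi--Pratelli--Stefani]\label{structure}
The chambers have open representatives, and the union $\partial\E$ of their boundaries is $\haus^1$-equivalent to the union of the reduced boundaries. Apart from a locally finite set of \emph{triple points}, every point of $\partial\E$ has a neighborhood meeting only two chambers. Moreover, there is $C_0$ such that, for $x\in\partial\E\cap D$ and small $r$:
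\begin{enumerate}[(a)]
\item $\haus^1(\partial\E\cap B(x,r))\leq C_0r$.
\item Suppose that $x$ is a triple point, and put $n=3$, or that $B(x,C_0r)$ meets only two chambers, and put $n=2$. For some $\rho\in[r,C_0r]$, the set $\partial\E\cap B(x,\rho)$ consists of $n$ simple paths from $x$ to distinct points of $\partial B(x,\rho)$. They are disjoint except at $x$, and they divide the ball into $n$ regions lying in different chambers.
\end{enumerate}
\end{thm}

This is the content of~\cite[Section~2.3]{FPS}, see Lemmas~2.8, 2.11, 2.14, 2.15, 2.17 and Corollary~2.13 there; the case $n=2$ is spelled out in the proofs of Lemma~2.19 and Corollary~2.20. As stated in~\cite[Remark~1.5]{FPS}, that part uses neither roundedness nor Dini conditions, and for $\eta\beta=1$ it only needs $\Cp$ to be small. It is written for $m\geq2$ and applies equally to $m=1$.

\begin{lem}[Flatness]\label{flat}
Let $x\in\partial\E\cap D$, and suppose that $x$ is a triple point ($n=3$) or that $B(x,2C_0r)$ meets only two chambers ($n=2$). Let $\sigma_1,\dots,\sigma_n$ be the paths issuing from $x$, parametrized by arclength. Let $\phi_i$ be their norms frozen at $x$, and $e_i(r)$ the direction of $\sigma_i(r)-x$. Then, for small $r$, we have $\partial\E\cap B(x,r/2)\subseteq\bigcup_i\sigma_i([0,r])$ and
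\begin{equation}\label{flateq}
\int_0^r|\dot\sigma_i-e_i(r)|=o(r)\,,\qquad\sum_i\nabla\phi_i(e_i(r))=o(1)\,.
\end{equation}
\end{lem}
\begin{proof}
Let $x=0$, take $\rho\in[2r,2C_0r]$ as in Theorem~\ref{structure}, and let $a_i=\sigma_i(L_i)$ be the endpoints of the paths. We replace the paths by the segments joining any $y\in B(0,\rho)$ to the points $a_i$. By~\eqref{fix},
\begin{equation}\label{star}
\sum_i\int_0^{L_i}\phi_i(\dot\sigma_i)\leq\sum_i\phi_i(a_i-y)+o(r)\,.
\end{equation}
Taking $y=0$, we see that the nonnegative functions $\phi_i(\dot\sigma_i)-\nabla\phi_i(a_i)\cdot\dot\sigma_i$ have integral $o(r)$. By strict convexity and compactness, $\int_0^{L_i}|\dot\sigma_i-a_i/\rho|=o(r)$. This gives the inclusion, the first estimate, and $e_i(r)=a_i/\rho+o(1)$. By Jensen's inequality the left side of~\eqref{star} is at least $\sum_i\phi_i(a_i)$. The second estimate follows, since $y$ is arbitrary and $\nabla h$ is uniformly continuous.
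\end{proof}

In particular $e_i(r')=e_i(r)+o(1)$ when $r'$ and $r$ are comparable. If $n=2$, then $\phi_2(v)=\phi_1(-v)$ and $\nabla\phi_1$ is injective on $\S^1$, so $e_2(r)=-e_1(r)+o(1)$. In this case we write $e(x,r)=e_1(r)$, and we join the two paths by setting $\sigma(s)=\sigma_1(s)$ and $\sigma(-s)=\sigma_2(s)$. If $n=3$, we call a triple of directions \emph{balanced} when $\sum_i\nabla\phi_i(e_i)=0$.

\begin{lem}\label{balanced}
The directions of a balanced triple are pairwise linearly independent, and $c_1e_1+c_2e_2+c_3e_3=0$ for some $c_i>0$.
\end{lem}
\begin{proof}
Whether or not $E_0$ is one of the three chambers, we can label the paths so that $\phi_2(v)=\phi_1(-v)$ and $\phi_3=(\phi_1+\phi_2)/2$. The map $q=\nabla\phi_1$ is a homeomorphism of $\S^1$ onto a strictly convex curve, and the balance condition reads
\[
q(e_1)-q(-e_2)=\tfrac12\big(q(-e_3)-q(e_3)\big)\,.
\]
These two chords are parallel, equally oriented and of different lengths. So $q(e_3)$, $q(-e_2)$, $q(e_1)$, $q(-e_3)$ are consecutive vertices of a trapezoid. Hence $e_3,-e_2,e_1,-e_3$ are distinct and lie in this order on a half circle, which gives the claim.
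\end{proof}

\subsection{Interface regularity}\label{s:arcs}

At this stage the arcs are not known to be graphs, so we modify them by intersecting chambers with half-planes.

\begin{lem}[Cutting a hill]\label{hill}
Let $S\subseteq B(x,Cr)$ be a closed rectangle with sides parallel to the axes. Suppose that $\Gamma=\partial\E\cap S$ is a simple path from the left side to the right side, meeting $\partial S$ only at its endpoints, which are not corners. Call $E^-$ and $E^+$ the chambers below and above it. Let $\tau$ be a direction with positive first component, $c$-round for the frozen norm $\phi$ of $\Gamma$. Set $w(y)=y\cdot\tau^\perp$ and $M=\max_\Gamma w$, and suppose that $w\leq M-d$ at both endpoints. For $0\leq t\leq d$ let
\[
H_t=E^-\cap S\cap\{w>M-t\}\,.
\]
Moving $H_t$ from $E^-$ to $E^+$ does not increase $\overline P$, and for $t=d$ it decreases $\overline P$ by at least $cd^2/C'r$. Moreover, $t\mapsto|H_t|$ is continuous, $|H_0|=0$, and $|H_d|\leq C'rd^{\eta-1}$.
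\end{lem}
\begin{proof}
The function $w$ increases along vertical lines. Hence $H_t$ does not reach $\partial S$, and it lies in the strip $\{M-t<w\leq M\}$. Covering this part of $S$ by $C'r/d$ balls of radius $d$, we obtain the claims on the volume.

For all but countably many $t$, the boundary of $H_t$ consists, up to a null set, of $\Gamma_t=\Gamma\cap\{w>M-t\}$ and of a subset $L$ of the line $\{w=M-t\}$. The divergence theorem gives $\int_{\Gamma_t}\dot\sigma=\haus^1(L)\,\tau$, where $\dot\sigma$ is the unit tangent. The new interface $L$ costs $\phi(\tau)\haus^1(L)$, so $\overline P$ decreases by
\[
\int_{\Gamma_t}\big(\phi(\dot\sigma)-\nabla\phi(\tau)\cdot\dot\sigma\big)\geq c\int_{\Gamma_t}(\dot\sigma\cdot\tau^\perp)^2\geq\frac{c\,t^2}{\haus^1(\Gamma)}\,.
\]
The last inequality is Cauchy--Schwarz, since $w$ varies by at least $t$ along $\Gamma_t$. By lower semicontinuity the bound holds for every $t$, and $\haus^1(\Gamma)\leq C'r$.
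\end{proof}

Exchanging $w$ with $-w$ and $E^-$ with $E^+$, we get the corresponding statement on \emph{filling a valley}.

\begin{prop}\label{interior}
For every $\lambda>0$ there is $r_\lambda>0$ with the following property. If $x\in\partial\E\cap D$, $r\leq r_\lambda$ and $B(x,2C_0r)$ meets only two chambers, then the angle between $e(x,r')$ and $e(x,r)$ is less than $\lambda$ for all $r'<r$. Consequently, $\partial\E$ is a ${\rm C}^1$ curve away from the triple points, and its unit tangent at $x$ is $e(x,r)+o(1)$.
\end{prop}
\begin{proof}
The first claim says that $e(x,r)$ converges locally uniformly as $r\to0$. By~\eqref{flateq} the limit is the derivative of $\sigma$, and it is continuous because $e(x,r)$ is continuous along the path. So we only have to prove the first claim, and we can take $\lambda<1/10$.

Let $x=0$ and $e(x,r)=(1,0)$. Suppose that there is a largest $r_*<r$ for which the angle of $e(x,r_*)$ is $\pm\lambda$. After a reflection, this angle is $\lambda$. Set $r_k=4^{-k}r$, and let $K$ be the last index with $r_K\geq r_*$. By Lemma~\ref{flat}, $K$ is large when $r$ is small.

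\step{I}{Choice of the chords.}
Let $4\leq k\leq K$. By~\eqref{flateq}, the negative part of the first component of $\dot\sigma$ has integral $o(r_k)$ on $[-r_{k-4},r_{k-4}]$. By the area formula, the abscissae which this part of $\sigma$ takes more than once form a set of measure $o(r_k)$. So we can pick on it two points $a_k^\pm$ whose abscissae are taken only once and belong to $\pm[r_k/2,r_k]$.

For $4\leq k<K$, let $M_k$ be the larger of the angles of the chords $a_k^+-a_{k+1}^+$ and $a_{k+1}^--a_k^-$. Both have direction $e(x,r_k)+o(1)$, hence
\begin{equation}\label{cross}
M_4<\lambda/3\,,\qquad M_{K-1}>2\lambda/3\,.
\end{equation}
Let $G$ be the set of $\theta\in[\lambda/3,2\lambda/3]$ such that $\ee(\theta)$ is $c$-round for $\phi_1$. We choose $c=c(\lambda)$ so that $\haus^1(G)\geq c$.

\step{II}{The maximum principle.}
We claim that, for $4\leq k\leq K-2$ and $\delta>0$,
\begin{equation}\label{mp}
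\theta\in G,\quad M_k+\delta\leq\theta\leq M_{k+1}-\delta\qquad\Longrightarrow\qquad\delta\leq C\sqrt{\omega(r_k)}\,,
\end{equation}
with $C$ depending on $\lambda$. Let $w(y)=y\cdot\ee(\theta)^\perp$ and $d=\delta r_k/100$. Let $b$ and $b'$ be the left and right endpoints of the chord which realizes $M_{k+1}$. The chords involved have length at least $r_k/16$, so
\[
w(a_k^-)-w(a_{k+1}^-)\geq3d\,,\qquad w(b')-w(b)\geq3d\,,\qquad w(a_{k+1}^+)-w(a_k^+)\geq3d\,.
\]
By Lemma~\ref{flat}, the part of $\partial\E$ in the square $[-r_k,r_k]^2$ lies in $\sigma([-r_{k-2},r_{k-2}])$ and stays away from the horizontal sides. Let $S$ be the part of the square between the vertical lines through $b$ and $a_k^+$. Let $S'$ be the part between the lines through $a_k^-$ and $b'$. By Step~I, both rectangles are as in Lemma~\ref{hill}. Put $M=\max_{\partial\E\cap S}w$ and $M'=\min_{\partial\E\cap S'}w$. Since $b',a_{k+1}^+\in S$ and $a_{k+1}^-,b\in S'$, we have
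\[
w(b),\,w(a_k^+)\leq M-3d\,,\qquad w(a_k^-),\,w(b')\geq M'+3d\,,\qquad M-M'\geq3d\,.
\]
We can therefore cut a hill in $S$ to any depth $t\leq d$, and fill a valley in $S'$ to any height $t'\leq d$. The two operations take place in disjoint strips and move volume in opposite directions. By continuity, we can choose $t,t'$ with $\max\{t,t'\}=d$ so that the two volumes are equal. The new cluster has the same volumes as $\E$, and its frozen perimeter is smaller by at least $\delta^2r_k/C$. Minimality gives $\delta^2r_k\leq Cr_k\omega(r_k)$, which is~\eqref{mp}.

\step{III}{Conclusion.}
By~\eqref{mp}, $\haus^1(G\cap[M_k,M_{k+1}])\leq2C\sqrt{\omega(r_k)}$ whenever $M_k<M_{k+1}$. By~\eqref{cross}, these intervals cover $G$. Thus $c\leq2C\sum_k\sqrt{\omega(4^{-k}r)}$, which is false for small $r$ because $\omega$ is $1/2$-Dini.
\end{proof}

\subsection{Tangents at triple points}\label{s:triple}

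Let the origin be a triple point. By Lemma~\ref{flat}, every limit point of $(e_1(r),e_2(r),e_3(r))$ as $r\to0$ is balanced. By Lemma~\ref{balanced} and compactness, the three directions stay uniformly apart. Hence, for some $c>0$ and all small $s$, the ball $B(\sigma_i(s),cs)$ meets only two chambers. Proposition~\ref{interior} in this ball, together with~\eqref{flateq} at the origin, gives
\begin{equation}\label{slow}
\dot\sigma_i(s)=e_i(s)+o(1)\qquad\hbox{as }s\to0\,.
\end{equation}
It remains to exclude that the arcs rotate slowly around the origin.

\begin{prop}\label{junction}
In each of the cases (i)--(iii), the directions $e_i(r)$ converge as $r\to0$.
\end{prop}
\begin{proof}
\step{I}{Cases (i) and (iii).}
Fix $i$, let $r_k=2^{-k}$, and let $\vartheta_k$ be the angle of $\sigma_i(r_k)-\sigma_i(r_{k+1})$, determined so that $\vartheta_{k+1}-\vartheta_k\to0$. If $e_i(r)$ does not converge, there is an arc $J$ which, for every $k_0$, is covered by the intervals with endpoints $\vartheta_k,\vartheta_{k+1}$, $k\geq k_0$. The set $G\subseteq J$ of the $c$-round directions of $\phi_i$ has positive measure for some $c$.

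Let $\theta\in G$ lie between $\vartheta_k$ and $\vartheta_{k+1}$, at distance at least $\delta$ from both. By~\eqref{slow}, the piece $\sigma_i([r_{k+2},r_k])$ is a graph of small slope in the direction $\ee(\theta)$, and it is the intersection of $\partial\E$ with a thin rectangle. It has a hill or a valley of size $d=\delta r_k/10$. Lemma~\ref{hill} and~\eqref{fix} give
\[
\delta^2\leq C\omega(r_k)+C\,\Cp[Cr_k^\eta]\,r_k^{\eta\beta-1}\,\delta^{(\eta-1)\beta}\,,
\]
and therefore
\[
\delta\leq C\sqrt{\omega(r_k)}+C\big(\Cp[Cr_k^\eta]\,r_k^{\eta\beta-1}\big)^{1/(2+\beta-\eta\beta)}\,.
\]
In both cases the right side is summable in $k$. So $\haus^1(G)$ is bounded by the tails of a convergent series, a contradiction. From now on we are in case~(ii).

\step{II}{A monotone family of balanced triples.}
Fix a limit point $(\bar e_1,\bar e_2,\bar e_3)$, and label the paths counterclockwise, with indices modulo $3$. By strict convexity, $\nabla\phi_i(\S^1)$ is a ${\rm C}^1$ curve, with tangent $e^\perp$ at $\nabla\phi_i(e)$. Parametrize these curves by arclength and consider the equation $p_1+p_2+p_3=0$ for three points on them. By Lemma~\ref{balanced}, its differential at the points $\nabla\phi_i(\bar e_i)$ has rank $2$, and the kernel is spanned by a vector with positive entries. The implicit function theorem gives continuous, strictly increasing functions $\theta_i$ on $[-t_0,t_0]$, with $\ee(\theta_i(0))=\bar e_i$, such that
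\[
p_i(t)=\nabla\phi_i\big(\ee(\theta_i(t))\big)\quad\hbox{are regular ${\rm C}^1$ curves, and}\quad\sum_ip_i(t)=0\,.
\]
We take $t_0$ so small that $|\theta_i(t)-\theta_i(0)|\leq\lambda$, where $\lambda$ is a small constant depending on the limit triple. By~(ii) the functions $\theta_i^{-1}$ are absolutely continuous, so $0<\theta_i'(t)<+\infty$ for almost every $t$. Hence for almost every $t$ there is $c>0$ such that
\begin{equation}\label{good}
c|t'-t|\leq|\theta_i(t')-\theta_i(t)|\leq|t'-t|/c\qquad\forall\,t'\in[-t_0,t_0],\ i=1,2,3\,.
\end{equation}

\step{III}{Reduction to an estimate at one scale.}
Suppose that the triple does not converge, and let $t_i(r)$ be defined by $e_i(r)=\ee(\theta_i(t_i(r)))$. There are $0<\bar t<t_0/2$ and arbitrarily small radii $r_0>r_*$ with the following properties: $\max_i|t_i(r_0)|\leq\bar t/4$, and $\max_i|t_i(r)|\leq\bar t$ on $[r_*,r_0]$, with equality at $r_*$. After a reflection, $\max_it_i(r_*)=\bar t$.

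Set $r_k=2^{-k}r_0$, and let $K$ be the last index with $r_K\geq r_*$. For $0\leq k<K$ define
\[
T_k=\max_i\,\theta_i^{-1}\big(\hbox{angle of }\sigma_i(r_k)-\sigma_i(r_{k+1})\big)\,.
\]
For small $r_0$ we have $T_0<\bar t/3$ and $T_{K-1}>2\bar t/3$. Fix $c$, independent of $r_0$, so that the set $G$ of $t\in[\bar t/3,2\bar t/3]$ satisfying~\eqref{good} has positive measure. We will show that, for $k\leq K-2$ and $\delta>0$,
\begin{equation}\label{mp3}
t\in G,\quad T_k+\delta\leq t\leq T_{k+1}-\delta\qquad\Longrightarrow\qquad\delta^2r_k\leq Cr_k\omega(r_k)+o(r_*)\,.
\end{equation}
As in Proposition~\ref{interior}, this gives
\[
\haus^1(G)\leq C\sum_k\sqrt{\omega(r_k)}+o(1)\sum_{k\leq K}\sqrt{r_*/r_k}\,.
\]
The right side tends to $0$ with $r_0$, which is the desired contradiction.

\step{IV}{A two-parameter family of competitors.}
Let $\E'$ be obtained from $\E$ by replacing each $\sigma_i([0,r_*])$ with its chord. Then $P(\E')\leq P(\E)+Cr_*\omega(r_*)$, and the volumes differ by at most $Cr_*^\eta$. By~\eqref{fix}, it suffices to modify $\E'$ in $B=B(0,2r_k)$, keeping its volumes, so that $\overline P$ decreases by $\delta^2r_k/C$.

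Let $\tau_i=\ee(\theta_i(t))$. By~\eqref{slow}, in the frame $(\tau_i,\tau_i^\perp)$ the $i$-th path of $\E'$ in $B$ is the graph of a $C\lambda$-Lipschitz function $w_i(s)$, $s\geq0$. We extend $w_i$ by $0$ for $s<0$, and set
\[
F_i(y)=y\cdot\tau_i^\perp-w_i(y\cdot\tau_i)\,,\qquad U_i=\{F_i>0\}\,.
\]
The angles between consecutive directions $\tau_i$ lie strictly between $0$ and $\pi$, and $\lambda$ is small. So the three chambers in $B$ are $A_i=B\cap U_i\setminus U_{i+1}$. In the same way, any three graphs with this Lipschitz constant through a common point divide $B$ into three regions.

We may assume that $T_{k+1}$ is realized by the first path. Let $I_i$ be the interval of the values of $s$ corresponding to $\sigma_i([r_{k+1},r_k])$, and $I$ the one corresponding to $\sigma_1([r_{k+2},r_{k+1}])$. By~\eqref{good},
\[
N_i=\int_{I_i}(w_i')_-\geq\frac{\delta r_k}C\,,\qquad N=\int_I(w_1')_+\geq\frac{\delta r_k}C\,.
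\]
Define the nonincreasing functions
\[
\psi_i(s)=\frac1{N_i}\int_{I_i\cap[s,\infty)}(w_i')_-\,,\qquad\psi(s)=\frac1N\int_{I\cap[s,\infty)}(w_1')_+\,,
\]
and notice that $0\leq\psi\leq\psi_1$. Let $d$ be a small fixed multiple of $\delta r_k$. For $(\xi,\zeta)\in[0,1]^2$ put
\[
a=(1-\xi)d\,,\qquad b_2=\xi(1-\zeta)d\,,\qquad b_3=\xi\zeta d\,.
\]
The map $(F_2,F_3)$ is a small Lipschitz perturbation of an invertible linear map. So there is a unique point $y$ with $F_2(y)=-b_2$ and $F_3(y)=-b_3$. It depends continuously on the parameters, and $|y|\leq C\xi d$. Let $b=F_1(y)$. Since $\tau_1+c_2\tau_2+c_3\tau_3=0$ with $c_2,c_3>0$, we have $b=c_2b_2+c_3b_3+O(\lambda\xi d)$. Hence $b$ is nonnegative and comparable to $\xi d$, and $a+b$ is comparable to $d$. We now set
\[
\tilde w_1=w_1-a\psi_1+(a+b)\psi\,,\qquad\tilde w_2=w_2-b_2\psi_2\,,\qquad\tilde w_3=w_3-b_3\psi_3\,.
\]
Since $d$ is small compared with $N$ and $N_i$, each $\tilde w_i'$ is the product of $w_i'$ and a function with values in $[0,1]$. The functions $\psi,\psi_i$ equal $1$ for $s\leq r_k/8$, so the three new graphs pass through $y$. Their parts beyond $y$ rejoin the old paths inside $B$. They define a cluster $\F$, equal to $\E'$ outside $B$, with chambers $\tilde A_i=B\cap\tilde U_i\setminus\tilde U_{i+1}$, where $\tilde U_i$ is the epigraph of $\tilde w_i$.

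\step{V}{Matching the volumes.}
We always have $\tilde U_2\supseteq U_2$ and $\tilde U_3\supseteq U_3$. On the sides of the square of parameters we find:
\begin{itemize}
\item if $\xi=0$, then $\tilde w_1\leq w_1$ and $\tilde w_2=w_2$, so $\tilde A_1\supseteq A_1$;
\item if $\xi=1$, then $\tilde w_1\geq w_1$, so $\tilde A_1\subseteq A_1$;
\item if $\zeta=0$, then $\tilde w_3=w_3$, so $\tilde A_2\supseteq A_2$;
\item if $\zeta=1$, then $\tilde w_2=w_2$, so $\tilde A_2\subseteq A_2$.
\end{itemize}
The volumes depend continuously on $(\xi,\zeta)$. By the Poincar\'e--Miranda theorem, for some choice of the parameters $|\tilde A_1|=|A_1|$ and $|\tilde A_2|=|A_2|$. Then also $|\tilde A_3|=|A_3|$, and $|\F|=|\E'|$.

\step{VI}{The gain in perimeter.}
Let $D_i(q)=\phi_i(\tau_i+q\tau_i^\perp)-p_i(t)\cdot(\tau_i+q\tau_i^\perp)$. This function is convex and nonnegative, and $D_i(0)=0$. If $q>0$ corresponds to the angle $\theta_i(t')$, then~\eqref{good} gives
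\[
D_i'(q)=\big(p_i(t')-p_i(t)\big)\cdot\tau_i^\perp\geq(t'-t)/C\geq q/C\,.
\]
As $D_i'$ is increasing, $D_i(q)\geq q^2/C$ on $[0,1]$.

The frozen cost of the $i$-th path is the scalar product of $p_i(t)$ with the vector joining its endpoints, plus the integral of $D_i$ of its slope. Since $\sum_ip_i(t)=0$, the sum of the three scalar products does not depend on the position of the junction. All the slopes vanish for $s<0$, and on $I$ the positive part of $w_1'$ has been multiplied by $1-(a+b)/N$. By convexity and Cauchy--Schwarz,
\[
\begin{split}
\overline P(\E')-\overline P(\F)&\geq\sum_i\int_{s>0}\big(D_i(w_i')-D_i(\tilde w_i')\big)
\geq\frac{a+b}N\int_ID_1\big((w_1')_+\big)\\
&\geq\frac{(a+b)N}{Cr_k}\geq\frac{\delta^2r_k}C\,.
\end{split}
\]
This proves~\eqref{mp3}.
\end{proof}

\subsection{The H\"older exponent}\label{s:holder}

When an arc is a graph $y=u(s)$, we write its cost as $\int F(s,u,u')\,ds$, with $F(s,y,q)=\Phi((s,y),(1,q))$. The next lemma does not use minimality.

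\begin{lem}\label{transfer}
Let $h$ be ${\rm C}^{1,1}$ in $\nu$ and locally $\alpha$-H\"older in $x$, and let $g$ be locally integrable. Suppose that, in some open set, the boundary of a cluster is a ${\rm C}^1$ curve between two chambers. Then any small volume $v$ can be moved from either chamber to the other, inside that set, increasing the perimeter by at most $Cv^{\beta_\alpha}$.
\end{lem}
\begin{proof}
Write a piece of the curve as a graph $u$ over a neighborhood of $[s_1,s_2]$, and let $g_0>0$ be a lower bound for $g$ near it. By symmetry it is enough to raise the graph. Define $T$ and $\ell$ by $\ell=T^{1-\alpha/2}$ and $g_0T\ell=v$, and set
\[
\chi(s)=(1-|s|/\ell)_+\,,\qquad A(s_0)=\int F_q(s,u,u')\,\chi'(s-s_0)\,ds\,.
\]
By Fubini's theorem, $\int_{s_1}^{s_2}A\leq2\ell\sup|F_q|$. So $A(s_0)\leq C\ell$ for some $s_0$. For a suitable $t\in(0,T]$, replacing $u$ by $u+t\chi(\cdot-s_0)$ moves exactly the volume $v$. The cost is at most
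\[
tA(s_0)+C\ell(t/\ell)^2+C\ell t^\alpha\leq CT^{1+\alpha/2}\leq Cv^{\beta_\alpha}\,.\qedhere
\]
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{structure} and Proposition~\ref{interior}, $\partial\E$ is a locally finite union of arcs which are ${\rm C}^1$ away from the triple points. By Proposition~\ref{junction} and~\eqref{slow}, in cases (i)--(iii) they are ${\rm C}^1$ up to these points. The three tangents form a balanced triple, so they are distinct by Lemma~\ref{balanced}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Near any of its points, endpoints included, an arc is the graph of a ${\rm C}^1$ function $u$ with small slope on a short closed interval. Let $I$ be a subinterval of length $r$, let $l$ be the affine function which agrees with $u$ at its endpoints, and set $\delta^2=r^{-1}\int_I|u'-l'|^2\leq1$. The tangents at triple points are distinct, so we can replace $u$ by $l$ on $I$ without meeting other arcs. Since $|u-l|\leq\delta r$, the region between the two graphs is covered by $C/\delta$ balls of radius $\delta r$. By~\eqref{fix},
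\begin{equation}\label{chord}
\int_I\big(F(s,u,u')-F(s,l,l')\big)\leq C(\delta^{\eta-1}r^\eta)^\beta\,.
\end{equation}
If $h$ is ${\rm C}^{1,1}$ in $\nu$, we can instead restore the volumes by applying Lemma~\ref{transfer} to another piece of the same arc. Then~\eqref{chord} also holds with $\beta_\alpha$ in place of $\beta$.

By freezing, uniform roundedness and $\int_I(u'-l')=0$, the left side of~\eqref{chord} is at least $c\delta^2r-Cr^{1+\alpha}$. Therefore $\delta\leq Cr^{\alpha/2}+Cr^{\gamma_{\eta,\beta}}$.

If $\nabla h$ is $\alpha$-H\"older in $x$, we use instead the inequality
\[
F(s,u,u')\geq F(s,l,l')+F_q(s,l,l')(u'-l')+c(u'-l')^2-C(\delta r)^\alpha\,.
\]
The function $F_q(s,l(s),l')$ oscillates by at most $Cr^\alpha$ on $I$. So the linear term has integral at most $C\delta r^{1+\alpha}\leq Cr(\delta r)^\alpha$ in absolute value. Hence the left side of~\eqref{chord} is at least $c\delta^2r-Cr(\delta r)^\alpha$, and $\delta\leq Cr^{\alpha/(2-\alpha)}+Cr^{\gamma_{\eta,\beta}}$.

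In both cases $\delta\leq Cr^\gamma$ for every $I$, and Campanato's criterion gives $u'\in{\rm C}^{0,\gamma}$ on the closed interval.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $\eta=2$, and $h$ is weakly round by Lemma~\ref{weak}. Pratelli and Scattaglia~\cite[Theorem~1.1]{PSc} proved that, for locally bounded densities, every planar cluster of finite perimeter has the $\eps-\eps^{1/2}$ property with $\Cp[t]\to0$ if $h$ is continuous. They also proved the $\eps-\eps^{1/(2-\alpha)}$ property if $h$ is locally $\alpha$-H\"older in $x$. So Theorem~\ref{A}(ii) gives the first claim. Theorem~\ref{B} gives the others, because $\gamma_{2,\beta_\alpha}=\alpha/(2-\alpha)$.
\end{proof}

\section{Final comments and examples}\label{s:final}

In this section $m=1$, and points are denoted by $X=(x,y)$.

\subsection{The role of $\eta$ and $\beta$}

\begin{example}\label{ex1}
Let $0<\alpha\leq1$, $\beta=\beta_\alpha$ and $1<\eta\leq2$, with $\eta\beta\geq1$, and put $\gamma=\gamma_{\eta,\beta}\in[0,1]$. Let $E\subseteq\{0<y<1\}$ be a bounded open convex set which agrees with $\{y>|x|^{1+\gamma}\}$ near the origin and is smooth elsewhere. With $d={\rm dist}(\cdot,E)$ and $M\geq1$, set
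\[
h=1+d^\alpha\,,\qquad g=My^{\eta-2}\ \hbox{ in }E\,,\qquad g=1\ \hbox{ outside }E\,.
\]
Then $g$ is l.s.c.\ and has $\eta$-growth, and $E$ has the $\eps-\eps^\beta$ property by Lemma~\ref{transfer}. We claim that $E$ is minimal for large $M$. It suffices to find $c,C>0$, independent of $M$, such that
\begin{align}
P(G)-P(E)&\geq\min\{P(E),\,c|G\setminus E|^\beta\}&&\hbox{if }G\supseteq E\,,\label{out}\\
P(E)-P(G)&\leq\min\{P(E),\,CM^{-\beta}|E\setminus G|^\beta\}&&\hbox{if }G\subseteq E\,.\label{in}
\end{align}
Indeed, if $|F|=|E|$ then $|F\setminus E|=|E\setminus F|$. So for large $M$ we get $P(F)+P(E)\geq P(F\cup E)+P(F\cap E)\geq2P(E)$.

To prove~\eqref{out}, let $\Delta=P(G)-P(E)$, $\Sigma=\partial^*G\setminus\overline E$ and $L(t)=\haus^1(G\cap\{d=t\})$. Since $d$ is convex, the divergence theorem on $G\cap\{d>t\}$ gives $L(t)\leq\int_{\Sigma\cap\{d>t\}}\nabla d\cdot\nu_G$ for a.e.\ $t$. Letting $t\to0$, we obtain
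\[
\Delta\geq\int_\Sigma\big(1-\nabla d\cdot\nu_G+d^\alpha\big)\geq\int_\Sigma\Big(\frac12(\nabla d\cdot\nu_G^\perp)^2+d^\alpha\Big)\,.
\]
The last integrand is at least $d^\alpha$, and also at least $d^{\alpha/2}|\nabla d\cdot\nu_G^\perp|$. Using $L(t)\leq\haus^1(\Sigma\cap\{d>t\})$ and the coarea formula, we deduce
\[
L(t)\leq\Delta t^{-\alpha}\,,\qquad\int_0^\infty\alpha t^{\alpha-1}L(t)\,dt\leq\Delta\,,\qquad\int_0^\infty t^{\alpha/2}\,\#\big(\Sigma\cap\{d=t\}\big)\,dt\leq\Delta\,.
\]
Suppose that $\Delta=T^{1+\alpha/2}$ is small. For a.e.\ $t>T$ we have $L(t)\leq T^{1-\alpha/2}$, which is less than the length of the curve $\{d=t\}$. So this curve meets $\Sigma$ whenever $L(t)>0$, and such values $t>T$ form a set of measure at most $T$. Therefore
\[
|G\setminus E|=\int_0^\infty L\leq\frac{T^{1-\alpha}\Delta}\alpha+T^{2-\alpha/2}\leq C\Delta^{1/\beta}\,.
\]
If $\Delta\leq P(E)$ is not small, the isoperimetric inequality bounds $|G\setminus E|$. This proves~\eqref{out}.

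To prove~\eqref{in}, let $\mu=(1-\gamma)/(1+\gamma)$, and for small $T>0$ set
\[
Y=\max\{y,T\}\,,\qquad\xi=(1+\gamma)\,xY^{-\mu}\,,\qquad Z=\frac{(\xi,-1)}{\sqrt{1+\xi^2}}\,.
\]
Near the origin, $Z=\nu_E$ on $\partial E\cap\{y\geq T\}$. Moreover $\div Z\leq2Y^{-\mu}$, because $\xi\xi_y\leq0$. With a fixed cut-off function, we glue $Z$ to a smooth extension of $\nu_E$ of norm at most $1$. We get a Lipschitz field $z$ on $\overline E$ with $|z|\leq1$, $\div z\leq CY^{-\mu}$ and
\[
\int_{\partial E}(1-z\cdot\nu_E)\leq CT^a\,,\qquad a=\frac{1+2\gamma}{1+\gamma}\,.
\]
Let $b=\eta-1+1/(1+\gamma)$. The definition of $\gamma$ means that $a=\beta b$. Also $2-\eta-\mu=a-b\leq0$, so $Y^{-\mu}\leq T^{a-b}y^{\eta-2}$. Setting $v=|E\setminus G|/M$, we find
\[
P(G)\geq\int_G\div z\geq P(E)-CT^a-CT^{a-b}v\,.
\]
For small $v$, the choice $T=v^{1/b}$ gives~\eqref{in}. For the other values of $v$ the inequality is trivial.
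\end{example}

\subsection{Calibrated sets and the exponent $\alpha/2$}

The remaining examples rest on a calibration. Let $z$ be a vector field with $|z|\leq C(1+|X|)$, locally Lipschitz away from the origin. Suppose that its divergence lies between two positive constants, and take $g=\div z$; in our examples this function has an l.s.c.\ representative. If $z(X)\cdot\nu\leq h(X,\nu)$, then the divergence theorem gives $P(F)\geq|F|$ for every set of finite volume. So a bounded set $E$ is minimal if $z\cdot\nu_E=h(\cdot,\nu_E)$ almost everywhere on its boundary.

Our starting point is $z_0(X)=X-\pi(X)$, where $\pi$ is the projection onto the segment $[-1,1]\times\{-1\}$. It has divergence $1$ or $2$, and it calibrates the stadium $\{|z_0|<1\}$ for the isotropic density $h_0=\max\{|z_0|,1/2\}$. In the strip $\{|x|<1\}$ we have $z_0=(0,1+y)$, and the upper side of the stadium lies on the $x$-axis. All our changes take place in $\{|x|<1/2\}$. So Lemma~\ref{transfer}, applied to the two half circles, always gives the $\eps-\eps^\beta$ property with $\beta=1$.

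\begin{example}\label{ex2}
Let $\chi$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Denoting by $\vartheta\in(-\pi,\pi]$ the angle from $(0,1)$ to $\nu$, set $H_0=1$ and
\[
H_a(\vartheta)=1+\cos\vartheta-\cos\Big(\vartheta-a\chi\Big(\frac\vartheta{Aa}\Big)\Big)\,.
\]
Direct differentiation gives $|H_a-1|+|H_a''|\leq C/A+CAa^2$. We fix $A$ large and take $|a|$ small, so that $1/2\leq H_a+H_a''\leq2$. Then $H_a$ defines a uniformly round norm, with uniform ${\rm C}^{1,1}$ bounds. We have $H_a\geq|\cos\vartheta|$, with equality at $\vartheta=a$ and at $\vartheta=\pi$. Moreover $|\partial_aH_a|\leq C|a|$, so $H_a$ is a Lipschitz function of $a|a|$.

Let $u$ be small in ${\rm C}^1$, supported in $(-1/2,1/2)$, smooth away from $0$, and equal to $|x|^{1+\alpha/2}$ near $0$. For $a(x)=\arctan u'(x)$, the function $a|a|$ is $\alpha$-H\"older. So $h=h_0H_{a(x)}$ is locally $\alpha$-H\"older in $X$. The field $z_0$ calibrates the stadium with its upper side replaced by the graph of $u$. This minimal set is no better than ${\rm C}^{1,\alpha/2}$.
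\end{example}

\subsection{The role of the Dini condition and of roundedness}

We now describe how to twist the upper side of the stadium near the origin. Let $\phi$ be a smooth even norm with $\varrho>0$, $|v|/2\leq\phi(v)\leq2|v|$ and $\nabla\phi(1,0)=(1,0)$. Let $b>0$ and $\theta$ be smooth functions of $\ell\in(0,\ell_0]$, where $\ell_0\leq1/4$ and $\theta=0$ near $\ell_0$. With $\delta=\ell\theta'$, assume that
\begin{equation}\label{twist}
|\delta|\leq b/100\,,\qquad\ell b'\geq-b/4\,,\qquad|\ell^jb^{(j)}|+|\ell^j\delta^{(j)}|\leq Cb\quad(j=1,2)\,,
\end{equation}
and that $\sup b$ is small in terms of $\phi$ and $C$. Write $e=\ee(\theta(\ell))$, and consider the ellipses
\[
X=\ell\cos\psi\;e+\ell b\sin\psi\;e^\perp\,.
\]
They have equation $Q=1$, where $Q(X,\ell)=(X\cdot e)^2/\ell^2+(X\cdot e^\perp)^2/(\ell b)^2$, and on them
\[
\ell\,\partial_\ell Q=-2\cos^2\psi-2(1+\ell b'/b)\sin^2\psi+\delta(b-1/b)\sin2\psi\leq-1\,.
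\]
So they are nested, and $(\ell,\psi)$ are smooth coordinates in the largest one, except at its center. We have
\[
\nabla\ell=\kappa\,(\cos\psi\;e+b^{-1}\sin\psi\;e^\perp)\,,\qquad\kappa=-2/(\ell\,\partial_\ell Q)\in(0,2]\,,\qquad|\nabla\psi|\leq C/(\ell b)\,.
\]
The function $t=X\cdot e^\perp=\ell b\sin\psi$ has gradient $e^\perp-\delta\cos\psi\,\nabla\ell$, which is within $1/50$ of $e^\perp$. On the curve $\Gamma=\{t=0\}$ we have $\kappa=1$, the tangent is $v=e+\delta e^\perp$, and $\nabla t=v^\perp$.

Let $p=\nabla\phi(e)$. Define $k=k(\ell)$ by requiring that $p+kv^\perp$ be a positive multiple of $\nabla\phi(v)$. By~\eqref{rho}, $k$ is a smooth function of $(\theta,\delta)$, equal to $\varrho\delta+O(\delta^2)$, where $\varrho=\varrho(\theta)$. For $\varphi=p\cdot X+kt$ we obtain
\[
\nabla\varphi=p+k\nabla t+(\varrho\delta+\ell k')\,b\sin\psi\,\nabla\ell=p+\varrho b^2A\,e+\varrho bB\,e^\perp\,.
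\]
Since $b$ is small, $A$ and $B$ are bounded by a constant independent of $\phi$. Their derivatives $\ell\partial_\ell$ and $\partial_\psi$ are bounded by a constant $C_\phi$. Let $\phi^*$ be the dual norm, and $f=\phi^*(\nabla\varphi)-1$. We have $\phi^*(p)=1$, $\nabla\phi^*(p)=e/\phi(e)$ and $D^2\phi^*(p)[e^\perp,e^\perp]=1/(\varrho\phi(e))$. Hence Taylor's formula gives
\begin{equation}\label{f}
|f|\leq C\varrho b^2\,,\qquad|\nabla f|\leq C_\phi\,b/\ell\,,
\end{equation}
with $C$ independent of $\phi$. Also, $f=0$ wherever $\theta$ is locally constant. Inside the largest ellipse we set
\[
z=(1+t)(\nabla\varphi)^\perp\,,\qquad h(X,\nu)=(1+t)(1+f)\,\phi(\nu^\perp)\,,\qquad E=\{t<0\}\,.
\]
Then $z\cdot\nu\leq h$, with equality for $\nu=\nu_E$ on $\Gamma$ by the choice of $k$. Moreover $\div z=\nabla t\cdot(\nabla\varphi)^\perp\in[1/4,4]$. Near the boundary of the ellipse we have $z=z_0$, $h=h_0\phi(\nu^\perp)$ and $E=\{y<0\}$.

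\begin{example}\label{ex3}
Let $\phi$ be Euclidean, so that the construction fits into the stadium and gives a minimal set for an isotropic $h$. Let $\omega$ be a concave modulus, and let $b$ be increasing and infinitesimal at $0$, with $b^2\leq C\omega(\ell b)$ and $|\ell^jb^{(j)}|\leq Cb$. Take $\ell_0$ small and $\delta=-b\chi/100$, where the cut-off $\chi$ equals $1$ for $\ell\leq\ell_0/2$ and vanishes near $\ell_0$. Let $\ell(X')\leq\ell(X)=\ell$ and $b=b(\ell)$. From~\eqref{f}, $|\nabla\ell|\leq2/b$ and the concavity of $\omega$, we get
\[
|f(X)-f(X')|\leq Cb^2\min\Big\{1,\frac{|X-X'|}{\ell b}\Big\}\leq C\omega(|X-X'|)\,.
\]
Since $t$ is Lipschitz, $h$ has local modulus of continuity $C\omega$. We make two choices.
\begin{enumerate}[(a)]
\item Suppose that $\omega$ is not $1/2$-Dini. Let $b(\ell)$ be an average of $\sqrt{\omega(s^2\ell^2)}$ over $s\in[1/2,1]$, with a smooth compactly supported weight. Then $b^2$ is comparable to $\omega(\ell^2)$ and $b\geq c\ell$, so the requirements are met. Since $\int_0b\,d\ell/\ell=+\infty$, the angle $\theta$ diverges as $\ell\to0$. Thus $\partial E$ spirals around the origin.
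\item Let $\omega(s)=s^\alpha$ with $\alpha<1$, and $b=\ell^\gamma$ with $\gamma=\alpha/(2-\alpha)$. Then $\theta(0)-\theta(\ell)$ is a positive multiple of $\ell^\gamma$ near $0$. Thus $\partial E$ is no better than ${\rm C}^{1,\gamma}$.
\end{enumerate}
\end{example}

\begin{example}\label{ex4}
Take a singular, nonatomic measure on $\S^1$ with full support and with the symmetries of the square. It is the measure $\varrho$ of a norm $\phi_\infty$ with the same symmetries, which is ${\rm C}^1$ and strictly convex. We normalize it by $\phi_\infty(1,0)=1$. Mollifying in the angle with an even kernel and normalizing again, we get smooth norms $\phi_j\to\phi_\infty$ to which the above construction applies. Their densities $\varrho_j$ are bounded in $L^1$ and tend to $0$ almost everywhere. Passing to a subsequence, we can assume that
\[
\int_0^{2\pi}\sqrt{\varrho_j}\,d\theta\leq2^{-j}\,,\qquad\sup_{\S^1}|\phi_j-\phi_\infty|\leq4^{-j}\,.
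\]
For $j\geq2$, let $B_j$ be the ball with center $X_j=(4^{-j},0)$ and radius $4^{-j-1}$. Taking convex combinations, we define norms $\phi_X$, Lipschitz in $X$, which are Euclidean for $|X|\geq1/2$, equal to $\phi_j$ in the concentric half of $B_j$, and equal to $\phi_\infty$ at the origin. All of them are ${\rm C}^1$ and strictly convex, and satisfy $\phi_X(v)\geq|v_1|$ and $\phi_X(\pm1,0)=1$. So $z_0$ still calibrates the stadium for the density $h_0\,\phi_X(\nu^\perp)$.

We now insert a twist centered at each $X_j$, in the half of $B_j$, with $\phi=\phi_j$. For a small $a>0$ we take
\[
b=\frac a{\sqrt{\varrho_j(\theta)}}\,,\qquad\ell\theta'=-\frac{b\,\chi(\ell)}{100}\,,\qquad N=\frac{100}a\int_0^1\sqrt{\varrho_j}\,d\theta\,.
\]
Here $0\leq\chi\leq1$ is a cut-off with $\int\chi\,d\ell/\ell=N$, supported in $[e^{-N-3}\ell_0,\,e^{-1}\ell_0]$, whose first two derivatives in $\log\ell$ are bounded by an absolute constant. For small $a$, \eqref{twist} holds with an absolute constant, and $\theta=1$ near $X_j$. By~\eqref{f}, the corresponding function $f_j$ has modulus of continuity $\omega_j(s)\leq\min\{Ca^2,\,C_jae^Ns\}$, with $C_j$ independent of $a$. Therefore
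\[
\int_0^1\sqrt{\omega_j(s)}\,\frac{ds}s\leq Ca\big(N+|\log a|+C_j\big)\leq C2^{-j}
\]
if $a=a_j$ is small enough. Summing over $j$, we see that the final density $h$ is locally $1/2$-Dini continuous in $X$. The resulting set is calibrated, hence minimal. Its tangent has angle $1$ at every $X_j$ and angle $0$ between the balls $B_j$, so it is not continuous at the origin.
\end{example}

\begin{proof}[Proof of Theorem~\ref{C}]
Parts (1) and (2) are Examples~\ref{ex3}(a) and~\ref{ex4}. Part~(3) is Example~\ref{ex1} with $\gamma=0$, because $\beta_\alpha$ ranges over $(1/2,1]$. For~(4), write $\beta=\beta_{\alpha'}$ with $\alpha'\geq\alpha$. If the minimum in~\eqref{gamma} is $\gamma_{\eta,\beta}$, we use Example~\ref{ex1} with $\alpha'$ in place of $\alpha$. Otherwise we use Example~\ref{ex2} or Example~\ref{ex3}(b). These satisfy the growth condition and the $\eps-\eps^\beta$ property for all $\eta\leq2$ and $\beta\leq1$.
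\end{proof}

\end{document}
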